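\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ra}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cun}{Cu}
\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\Cu}{\mathscr O}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\rr}{\rangle}

\title[Horn's problem in simple C*-algebras]{Horn's problem in purely infinite and in\\ stably finite simple C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

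\begin{document}

\begin{abstract}
We determine when self-adjoint elements $a_1,\dots,a_n$ of a unital simple C*-algebra $\A$ have unitary conjugates with arbitrarily small sum, in two cases that include all classifiable algebras. If $\A$ is purely infinite, this happens exactly when the spectra are limits of spectra of matrices with sum zero, and the rank identities of such matrices hold in $K_0(\A)$. If $\A$ is separable with stable rank one and strict comparison by traces, it happens exactly when Horn's inequalities hold for every trace, and the rank inequalities of such matrices hold in $K_0(\A)$.
\end{abstract}

\maketitle

\section{\bf Introduction}

In \cite{Ho} Horn proposed a system of linear inequalities for the eigenvalues of Hermitian matrices with sum zero. Klyachko \cite{Kl} and Knutson and Tao \cite{KT} proved that these inequalities, with the trace identity, are necessary and sufficient; see the survey \cite{Fu}. Fillmore's description of the matrices that are sums of projections \cite{Fi} is an early result of the same kind.

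What replaces these inequalities in infinite dimensions? Bercovici, Li and Timotin treated compact operators \cite{BLT}. Bercovici and Li treated the ultrapower of the hyperfinite II$_1$ factor \cite{BL}, and the inequalities were shown in \cite{BCDLT} to hold in every finite factor. When only the spectra of operators on a Hilbert space are prescribed, the question is known as the spectral problem. Kruglyak, Rabanovich and Samo\u{\i}lenko found the scalars that are sums of $n$ projections \cite{KRS}, and the spectra associated with Dynkin graphs are studied in \cite{KPS}.

In a C*-algebra, $K$-theory also plays a part. For two summands the problem is the classification of self-adjoint elements up to approximate unitary equivalence, carried out in stable rank one by Ciuperca and Elliott \cite{CE}. Closed convex hulls of unitary orbits are described in \cite{NRS}. Kaftal, Ng and Zhang \cite{KNZ} proved that a positive element of norm greater than one in a purely infinite simple C*-algebra with torsion $K_0$ is a finite sum of projections. They use torsion to fit Fillmore's matrix decompositions into the algebra, and they ask what effect the free elements of $K_0$ have.

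Behind this lies a more general question: for a given number of summands from given unitary orbits, what are all the obstructions, and can they all be seen on matrices? This paper answers that question up to norm closure.

Let $a=(a_1,\dots,a_n)$ be self-adjoint elements of a unital C*-algebra $\A$. Call $a$ \emph{solvable} if
$$\inf\big\{\|u_1a_1u_1^*+\dots+u_na_nu_n^*\| \;:\; u_i\in\A \text{ unitary}\big\}=0 .$$
A \emph{matrix solution} is a tuple $b=(b_1,\dots,b_n)$ of Hermitian matrices of any common size with $\sum b_i=0$. A \emph{neighborhood} of $a$ is a tuple $U=(U_1,\dots,U_n)$, where $U_i\supset\sigma(a_i)$ is a finite union of open intervals. We say that $b$ is \emph{in} $U$ if $\sigma(b_i)\subset U_i$ for all $i$. Given integers $\ell=(\ell_{iJ})$, where $J$ runs over the components of $U_i$, put
$$\ell(b)=\sum_{i,J}\ell_{iJ}\ra\chi_J(b_i)\in\Z,\qquad \ell(a)=\sum_{i,J}\ell_{iJ}[\chi_J(a_i)]\in K_0(\A).$$
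Finally, for a tracial state $\tau$, the \emph{$N$-averages} of $a_i$ are the means, over the intervals $[\frac{k-1}N,\frac kN]$, of the quantile function of the spectral distribution of $a_i$ under $\tau$.

\begin{theorem}\label{T:main}
Let $a_1,\dots,a_n$ be self-adjoint elements of a unital, simple, infinite-dimensional C*-algebra $\A$.

{\rm(I)} If $\A$ is purely infinite, then $a$ is solvable if and only if
\begin{enumerate}
\item[(S)] $(\sigma(a_1),\dots,\sigma(a_n))$ is a Hausdorff limit of spectra of matrix solutions, and
\item[(K)] for all $U$ and $\ell$, if $\ell(b)=0$ for every matrix solution $b$ in $U$, then $\ell(a)=0$.
\end{enumerate}

{\rm(II)} If $\A$ is separable, has stable rank one and strict comparison, and its $2$-quasitraces are traces, then $a$ is solvable if and only if
\begin{enumerate}
\item[(H)] for every tracial state and every $N$, the $N$-averages of $a_1,\dots,a_n$ satisfy Horn's inequalities and the trace identity for $N\times N$ matrices, and
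\item[(K$^+$)] for all $U$ and $\ell$, if $\ell(b)\ge0$ for every matrix solution $b$ in $U$, then $\ell(a)\in K_0(\A)^+$.
\end{enumerate}
\end{theorem}

Horn's inequalities are usually derived by intersecting Schubert varieties and taking a trace. A purely infinite algebra has no trace, and the projections of a C*-algebra need not form a lattice, so that route is closed. We use the translation of Horn's problem into representations of a star-shaped quiver, due to Derksen and Weyman \cite{DW} and Crawley-Boevey and Geiss \cite{CG}.

The main step is to show that the relevant rank relations among approximate matrix solutions are generated by Euler forms with representations of large or small slope (Propositions \ref{P:split} and \ref{P:farkas}). The case $V=0$ of Proposition \ref{P:farkas} is closely related to Asai's description of stability chambers \cite{As}. Each such Euler form is the index of a matrix built from spectral projections, as in Schofield's semi-invariants \cite{Sc}. These matrices have one-sided inverses over any C*-algebra (Lemma \ref{L:pencil}), and those that encode a rank identity are invertible. This gives necessity (Propositions \ref{P:necI} and \ref{P:necII}).

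For sufficiency in (I) we embed matrix solutions into $\A$, as in \cite{KNZ} (Proposition \ref{P:sufI}). In (II) there may be no nontrivial projections, and we embed a family of paths of approximate matrix solutions (Proposition \ref{P:sufII}).

\medskip
The following known facts will be used.
\begin{enumerate}
\item The ordered eigenvalue lists of $N\times N$ matrix solutions form the closed convex cone defined by Horn's inequalities and the trace identity \cite{Fu}. The matrix solutions with given lists form a connected set \cite{Kw}. If $\sum a_i=0$ in a C*-algebra with a tracial state, then the $N$-averages lie in this cone. For $n=3$ this is \cite{BCDLT}, applied in a II$_1$ factor containing the GNS representation. The general case follows by applying it to successive partial sums.

\item A purely infinite simple C*-algebra has real rank zero \cite{Zh}. Nonzero projections with the same $K_0$-class are equivalent, and every nonzero projection has nonzero proper subprojections of every class \cite{Cu}.

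\item Let $\A$ be as in (II), with trace simplex $T(\A)$. Its Cuntz semigroup $\Cun(\A)$ is the disjoint union of $K_0(\A)^+$ and the lower semicontinuous affine functions $T(\A)\to(0,\infty]$ \cite{BPT}, \cite[Theorem 8.11]{Th}. For a class $x$, put $\hat x(\tau)=\tau(x)$. For a function $f$ we have $x+f=\hat x+f$; moreover $f\le x$ if and only if $f\le\hat x$, and $x\le f$ if and only if $\hat x<f$ pointwise. If $x,y\in\A$ are self-adjoint and
$$(x-s-r)_+\precsim(y-s)_+,\qquad (y-s-r)_+\precsim(x-s)_+\qquad(s\in\R),$$
then their unitary orbits are at distance at most $8r$ \cite{CE}; see also \cite{RS}.

\item Let $Q$ be a finite quiver without oriented cycles, with vertex set $Q_0$. Its Euler form $\la x,y\rr=\sum_vx_vy_v-\sum_{v\to w}x_vy_w$ is unimodular on $\Z^{Q_0}$. On dimension vectors of complex representations it equals $\dim\Hom-\dim\Ext$.

Fix rational linear forms $\theta,\kappa$, where $\kappa$ has positive coefficients. The slope of a representation is $\theta/\kappa$ of its dimension vector. By its \emph{slopes} we mean those of its Harder--Narasimhan factors. There is no nonzero map $X\to Y$ if all slopes of $X$ exceed all slopes of $Y$. Having all slopes in a given interval is a Zariski open condition.

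If $z_1,\dots,z_r$ are dimension vectors of semistable representations of decreasing slopes, then the representations with factors of these dimensions form an irreducible locally closed set of codimension $-\sum_{j<k}\la z_j,z_k\rr$. See \cite[Proposition 3.4]{Re}; the dimension count does not depend on $\theta$ or $\kappa$. Representations in the open stratum are called \emph{generic}.

\item A stable representation of slope $s$ has inner products for which its maps $x_\alpha$ satisfy, at each vertex $v$ \cite[Section 6]{Ki},
$$\sum_{\alpha\text{ leaving }v}x_\alpha^*x_\alpha-\sum_{\alpha\text{ entering }v}x_\alpha x_\alpha^*=(\theta_v-s\kappa_v)1 .$$
\end{enumerate}

\section{\bf Sums of unitary orbits and K-theory}

We begin with four statements about an arbitrary $(Q,\theta,\kappa)$ as in (4). Representations are finite-dimensional unless stated otherwise, and $|\cdot|$ is the $\ell^1$-norm. All thresholds $\gamma,\gamma',\gamma_0$ are irrational, so none of them is a slope.

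Put $\theta_\gamma=\theta-\gamma\kappa$. For a generic representation $X$ of dimension $z$, let $t_\gamma(z)$ be the dimension vector of the Harder--Narasimhan subrepresentation $X_{>\gamma}$ made of the factors of slope greater than $\gamma$. Then
$$\varphi_\gamma(z):=\theta_\gamma(t_\gamma(z))=\max_{E\subset X}\theta_\gamma(E).$$
For an arbitrary $X$ of dimension $z$ the maximum is at least $\varphi_\gamma(z)$, since having a subrepresentation of a given dimension is a closed condition. In particular $\varphi_\gamma$ is subadditive. By the codimension formula in (4), the generic factors for $mz$ have $m$ times the dimensions of those for $z$. Thus $t_\gamma$ and $\varphi_\gamma$ are homogeneous.

\begin{lemma}\label{L:lip}
There is a constant $C=C(Q,\theta,\kappa,\gamma)$ such that
$$|\varphi_\gamma(z)-\varphi_\gamma(z')|\le C|z-z'|.$$
If no generic slope of $z'$ is within $\delta$ of $\gamma$, then also
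$$|t_\gamma(z)-t_\gamma(z')|\le C(1+1/\delta)|z-z'|.$$
\end{lemma}

\begin{proof}
Put $R=|z-z'|$. Choose a representation on the coordinate spaces of dimensions $\max(z_v,z'_v)$ whose compressions $X$ and $X'$ to the first $z_v$ and $z'_v$ coordinates are both generic. Consider the vectors whose images along all paths, including the trivial one, lie in the first $\min(z_v,z'_v)$ coordinates. They form a common subrepresentation $X^\circ$ of $X$ and $X'$, of codimension $O(R)$ in each.

The subrepresentation $E=X_{>\gamma}\cap X^\circ$ of $X'$ has $\theta_\gamma(E)\ge\varphi_\gamma(z)-O(R)$. By symmetry this proves the first estimate. With $G=X'_{>\gamma}$ it follows that $\theta_\gamma(E)\ge\theta_\gamma(G)-O(R)$. Quotients of $G$ have slope at least $\gamma+\delta$, and subrepresentations of $X'/G$ have slope at most $\gamma-\delta$. Hence
$$\theta_\gamma(E)\le\theta_\gamma(G)-\delta\kappa\big(G/(E\cap G)\big)-\delta\kappa\big((E+G)/G\big).$$
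Both quotients therefore have dimension $O(R/\delta)$.
\end{proof}

For $\gamma>0$ let $\T$, $\W$, $\F$ be the monoids of dimension vectors, including $0$, of representations with all slopes in $(\gamma,\infty)$, $(-\gamma,\gamma)$, $(-\infty,-\gamma)$ respectively. We attach the subscript $\gamma$ when needed. A \emph{triple} is an element $(t,w,f)$ of $\T\times\W\times\F$ with
$$\la t,w\rr=\la t,f\rr=\la w,f\rr=0 .$$
On $\T\times\W\times\F$ these three products are always at most $0$. By (4), each $z\ge0$ is the sum of exactly one triple, given by $t=t_\gamma(z)$ and $t+w=t_{-\gamma}(z)$.

The \emph{test forms} are the linear forms
$$x\mapsto\la t,x\rr\quad(t\in\T),\qquad x\mapsto\la x,f\rr\quad(f\in\F),\qquad x\mapsto-x_v\quad(v\in Q_0).$$
They are nonpositive on $\W$. Passing to dual representations of the opposite quiver, with $-\theta$ in place of $\theta$, interchanges $\T$ and $\F$. We refer to this as duality.

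\begin{lemma}\label{L:absorb}
Let $(t,w,f)$ be a triple, and let $x\in\Z^{Q_0}$ satisfy $x+m(t+w+f)\ge0$ for large $m$. Let $(t',w',f')$ be the triple with this sum. For $m$ in a suitable infinite set, the differences $t'-mt$, $w'-mw$, $f'-mf$ do not depend on $m$, and $(t+t',w+w',f+f')$ is a triple.
\end{lemma}

\begin{proof}
The generic slopes of $m(t+w+f)$ do not depend on $m$. By Lemma \ref{L:lip} at $\pm\gamma$ the differences are bounded, and so they are constant on an infinite set. Write $t'=mt+y$ and $w'=mw+y'$ there. Since
$$0=\la t',w'\rr=m\big(\la t,y'\rr+\la y,w\rr\big)+\la y,y'\rr$$
for infinitely many $m$, the coefficient of $m$ is zero. It equals $\la t,w'\rr+\la t',w\rr$, and both terms are nonpositive. So both vanish. The other two pairs are treated in the same way.
\end{proof}

For $d\in\W$ put $\W(d)=\{w\in\W: md-w\in\W\text{ for some }m\}$, and let $\Lambda(d)$ be the group it generates. A linear form that is nonpositive on $\W$ and kills $d$ vanishes on $\Lambda(d)$.

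\begin{proposition}\label{P:split}
Let $d\in\W$ have support containing the support of every element of $\W$, and let $\mathcal Z$ be the set of test forms that kill $d$.
\begin{enumerate}
\item[(i)] $\Lambda(d)$ is a direct summand of $\Z^{Q_0}$ on which the Euler form is unimodular.
\item[(ii)] $\W(d)$ is the set of elements of $\W$ killed by $\mathcal Z$.
\item[(iii)] For any abelian group $G$, each $\xi\in\Z^{Q_0}\otimes G$ killed by $\mathcal Z$ lies in $\Lambda(d)\otimes G$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a triple $(t,d,f)$, let $\Lambda_+$ be the group generated by those $t'\in\T$ with $mt-t'\in\T$ for some $m$. Define $\Lambda_-$ similarly from $f$ and $\F$. Since $(0,d,0)$ is a triple and $\Z^{Q_0}$ is Noetherian, we can choose $t,f$ so that the pair $(\Lambda_+,\Lambda_-)$ is maximal under inclusion. Let $\Lambda_0$ be generated by
$$\Psi=\{w\in\W:\la t,w\rr=\la w,f\rr=0\}.$$
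Nonpositive numbers with sum zero all vanish, so
$$\la\Lambda_+,\Lambda_0+\Lambda_-\rr=0,\qquad\la\Lambda_0,\Lambda_-\rr=0 .$$

Apply Lemma \ref{L:absorb} to $(t,d,f)$ and an admissible $x$. Then $w'\in\Psi$, and $(t+t',d,f+f')$ is a triple. Maximality gives $t'\in\Lambda_+$ and $f'\in\Lambda_-$. Taking for $x$ the unit vectors, we obtain $\Z^{Q_0}=\Lambda_++\Lambda_0+\Lambda_-$.

As the Euler form is nondegenerate, the orthogonality relations give $\ra\Lambda_++\ra(\Lambda_0+\Lambda_-)\le|Q_0|$ and $\ra(\Lambda_++\Lambda_0)+\ra\Lambda_-\le|Q_0|$. So the sum is direct. The Euler form is block triangular for this decomposition, and hence unimodular on each summand.

For $w\in\Psi$ the vector $x=-w$ is admissible, by the assumption on supports. Directness then gives $w'=md-w$, so $w\in\W(d)$. Thus $\Psi=\W(d)$ and $\Lambda_0=\Lambda(d)$, which proves (i) and (ii).

For (iii) write $\xi=\xi_++\xi_0+\xi_-$. The generators of $\Lambda_\pm$ define forms in $\mathcal Z$. Hence $\la\Lambda_+,\xi_+\rr=0=\la\xi_-,\Lambda_-\rr$, and unimodularity gives $\xi_\pm=0$.
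\end{proof}

The span of $\W_\gamma$ increases with $\gamma$. So every interval of positive numbers contains a pair $\gamma<\gamma'$ as in the next statement.

\begin{proposition}\label{P:farkas}
Let $0<\gamma<\gamma'$, and assume that $\W_\gamma$ and $\W_{\gamma'}$ span the same subspace $V\subset\R^{Q_0}$. Then every integer linear form vanishing on $V$ has a positive multiple that is a sum of test forms for $\gamma$.
\end{proposition}

\begin{proof}
Let $d$ be the sum of a finite subset of $\W$ spanning $V$. A test form that kills $d$ vanishes on $V$. By Proposition \ref{P:split}, $\W(d)=\W$ and the Euler form is nondegenerate on $V$.

For $z\ge0$ the sequence $\varphi_\gamma(z+md)$ is nonincreasing in $m$. Its limit $g(z)$ is homogeneous and $C$-Lipschitz. Lemma \ref{L:absorb}, applied to $(0,d,0)$, gives $t_z\in\T$ with $t_\gamma(z+md)=t_z$ for infinitely many $m$, and
\begin{equation}\label{e:tz}
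g(z)=\theta_\gamma(t_z),\qquad\la t_z,V\rr=0,\qquad\la t_z,z\rr=\la t_z,t_z\rr .
\end{equation}
Write $t_z=t'+t''$, where $t'$ has slopes greater than $\gamma'$ and $t''$ has slopes in $(\gamma,\gamma')$. Both lie in $\T$, so $\la t'',d\rr=0$ and therefore $\la t'',V\rr=0$. But $t''\in\W_{\gamma'}\subset V$. Hence $t''=0$, and
\begin{equation}\label{e:gap}
g(z)\ge(\gamma'-\gamma)\kappa(t_z).
\end{equation}

Let $\mathcal E$ be the finite set of those $t\in\T$ with $\la t,V\rr=0$ for which either $(\gamma'-\gamma)\kappa(t)\le C$ or $t$ is the dimension vector of an indecomposable projective. We claim that if $g(z)>0$, then $\la t,z\rr>0$ for some $t\in\mathcal E$.

Let $Q'$ be the union of the supports of all representations with slopes less than $\gamma$. Suppose first that $z_v>0$ for some $v\notin Q'$. The projective $P_v$ has no nonzero map to any such representation, so its dimension vector lies in $\T$. The corresponding form is $x\mapsto x_v$, which vanishes on $V$ and is positive at $z$.

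Suppose now that $z$ is supported in $Q'$. The representations with slopes less than $\gamma$ are closed under subrepresentations, so by taking composition series we see that their dimension vectors span $\R^{Q'}$. Let $y$ be the sum of a finite spanning set of these vectors, and let $k$ be large. Then $g(ky)=0$, while $g(ky+jz)\ge jg(z)-Ck|y|$ tends to infinity with $j$.

Starting from $ky$, add $z$ repeatedly, one unit vector at a time. Let $z'=ky+jz+r$, with $j\ge0$ and $0\le r\le z$, be the first point where $g$ is positive. Then $g(z')\le C$. By \eqref{e:gap}, $t=t_{z'}$ is a nonzero element of $\mathcal E$, and it is supported in $Q'$. The form $\la t,\cdot\rr$ is nonpositive on the summands of $y$. It is nonzero on $\R^{Q'}$, because the Euler form of the full subquiver on $Q'$ is nondegenerate. Thus $\la t,y\rr\le-1$, and \eqref{e:tz} gives
$$j\la t,z\rr\ge k+\la t,t\rr-\la t,r\rr .$$
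The vectors $t$ and $r$ range over finite sets independent of $k$. So $\la t,z\rr>0$ when $k$ is large, and the claim is proved.

Take the test forms given by $\mathcal E$, those given by its dual counterpart in $\F$, and the forms $-x_v$ with $d_v=0$. These are finitely many, and all vanish on $V$. Suppose they are all nonpositive at $x\in\Z^{Q_0}$. Then $x+md\ge0$ for large $m$, and the claim and its dual show that $x+md\in\W$ for large $m$. So $x\in V$. The rational polyhedral cone defined by these inequalities is therefore $V$, and Farkas' lemma completes the proof.
\end{proof}

We now bring in operators. Given finite sets $K_i=\{\lambda_{i0}<\dots<\lambda_{ik_i}\}\subset\mathbb Q$, let $Q$ have vertices $(i,j)$, $0\le j\le k_i$, and arrows $(i,j)\to(i,j-1)$. All the vertices $(i,0)$ are identified with one central vertex $0$. Put
$$\theta(x)=\sum_i\lambda_{i0}x_0+\sum_{i}\sum_{j\ge1}(\lambda_{ij}-\lambda_{i,j-1})x_{ij},\qquad \kappa(x)=x_0+\eta\sum_{v\ne0}x_v .$$
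Put also $m_{ij}(x)=x_{ij}-x_{i,j+1}$, with $x_{i,k_i+1}=0$. The threshold $\gamma$ will always come from a bounded interval specified in advance. We choose the rational number $\eta>0$ so small that $\eta|Q_0|\le1$ and $\eta\gamma<\lambda_{ij}-\lambda_{i,j-1}$ for all such $\gamma$.

For self-adjoint $a_i$ with $\sigma(a_i)\subset K_i$ put $p_{ij}=\chi_{[\lambda_{ij},\infty)}(a_i)$. Then $p_0=1$ and $\sum a_i=\sum_v\theta_vp_v$. If the $a_i$ act on a Hilbert space $H$, the subspaces $p_vH$ and their inclusions form a representation $M$ of $Q$, possibly of infinite dimension.

\begin{lemma}\label{L:matrix}
{\rm(i)} If $E\subset M$ is finite-dimensional and $q$ is the projection onto $E_0$, then $\theta(E)\le\tr(q\sum a_i)$. If $E\subset M$ is closed of finite codimension and $q$ is the projection onto $E_0^\perp$, then $\theta(M/E)\ge\tr(q\sum a_i)$. In particular, matrices with $\|\sum a_i\|<\gamma$ have dimension vector in $\W$.

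{\rm(ii)} For each nonzero $w\in\W$ there are Hermitian matrices $b_i$ of size $w_0$, having the eigenvalue $\lambda_{ij}$ with multiplicity $m_{ij}(w)$, such that $\|\sum b_i\|\le2\gamma$.
\end{lemma}

\begin{proof}
(i) In the first case $\dim E_v\le\tr(qp_v)$. In the second, $\dim(M_v/E_v)\ge\ra(qp_v)\ge\tr(qp_v)$. Equality holds at $v=0$, and $\theta_v>0$ at all other vertices.

(ii) By taking direct sums we may assume that $w$ is the dimension vector of a stable representation of slope $s$, with $|s|<\gamma$. Let $y_{ij}$ be its map leaving $(i,j)$, and put $b_i=\lambda_{i0}+y_{i1}y_{i1}^*$; absent maps are read as $0$. With the inner products from (5) we have $\sum b_i=s$ and
$$y_{ij}^*y_{ij}=y_{i,j+1}y_{i,j+1}^*+(\lambda_{ij}-\lambda_{i,j-1}-s\eta).$$
The last scalar is positive, so $y_{ij}$ is injective. Induction along the arm shows that $b_i$ has the eigenvalue $\lambda_{ij}-js\eta$ with multiplicity $m_{ij}(w)$. Moving these eigenvalues to $\lambda_{ij}$ changes the sum by at most $\gamma\eta|Q_0|\le\gamma$.
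\end{proof}

A \emph{pencil} is a complex matrix $\Phi$ whose rows $r$ and columns $c$ are labelled by vertices $v(r)$, $v(c)$, with $\Phi_{rc}=0$ unless there is a path, possibly trivial, from $v(c)$ to $v(r)$. It may have no rows or no columns. Its \emph{class} is the linear form
$$[\Phi](x)=\sum_cx_{v(c)}-\sum_rx_{v(r)}.$$
Using the maps along paths, it defines $\Phi(X):\bigoplus_cX_{v(c)}\to\bigoplus_rX_{v(r)}$ for each representation $X$. Over a C*-algebra containing the $a_i$ it defines the matrix $\Phi(a)=(\Phi_{rc}p_{v(c)})$, viewed as a map from $\bigoplus_cp_{v(c)}$ to $\bigoplus_rp_{v(r)}$.

Call $\Phi$ \emph{left regular} if $\Phi(X)$ is injective whenever $X$ has slopes less than $\gamma$. Call it \emph{right regular} if $\Phi(X)$ is surjective whenever $X$ has slopes greater than $-\gamma$.

\begin{lemma}\label{L:pencil}
\begin{enumerate}
\item[(i)] The forms $\la t,\cdot\rr$ for $t\in\T$, $-x_v$ and $-m_{ij}$ are classes of left regular pencils. The forms $-\la\cdot,f\rr$ for $f\in\F$ are classes of right regular pencils.
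\item[(ii)] For fixed labels, left regularity is a Zariski open condition. A left regular pencil can be replaced by another one of the same class in which no vertex labels both a row and a column. The same holds for right regularity.
\item[(iii)] Let the $a_i$ lie in a unital C*-algebra, with $\|\sum a_i\|<\gamma$. If $\Phi$ is left (right) regular, then $\Phi(a)$ is left (right) invertible.
\item[(iv)] In the setting of {\rm(iii)}, if $\Phi$ is left regular, $\Psi$ is right regular and $[\Phi]=[\Psi]$, then $\Phi(a)$ and $\Psi(a)$ are invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $T$ have dimension $t$ and slopes greater than $\gamma$. The usual map
$$\bigoplus_v\Hom(T_v,X_v)\to\bigoplus_{v\to w}\Hom(T_v,X_w)$$
with kernel $\Hom(T,X)$ is given by a pencil of class $\la t,\cdot\rr$, and this pencil is left regular. The statement for $f$ is dual. A single row with no columns has class $-x_v$. For $j<k_i$, the arrow $(i,j+1)\to(i,j)$ is a pencil of class $-m_{ij}$. Its kernel on $X$, if nonzero, is a subrepresentation of slope $(\lambda_{i,j+1}-\lambda_{ij})/\eta>\gamma$.

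(ii) The rows of $\Phi$ are elements of the projective representation $P=\bigoplus_cP_{v(c)}$, and $\ker\Phi(X)$ is the space of maps $P\to X$ that kill them. So $\Phi$ fails to be left regular exactly when its rows lie in a subrepresentation $E$ with $\theta_\gamma(P/E)<0$. These $E$ form a projective variety, so the condition is closed.

If a row and a column have the same label, perturb $\Phi$ to make their common entry nonzero and pass to the Schur complement of this entry. This gives a smaller pencil with the same class and isomorphic kernels. Now repeat. Right regularity is dual.

(iii) If $\Phi(a)$ is not left invertible, some state of the relevant corner kills $\Phi(a)^*\Phi(a)$. Hence $\Phi(M)$ has a nonzero kernel vector in some Hilbert space representation. Its components generate a finite-dimensional $E\subset M$, which has slopes less than $\gamma$ by Lemma \ref{L:matrix}(i). So $\Phi$ is not left regular.

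If $\Phi(a)$ is not right invertible, we get in the same way bounded functionals on the spaces $M_{v(r)}$, not all zero, whose sum kills the range of $\Phi(M)$. The largest subrepresentation $E$ killed by each of them is closed and has finite codimension. Then $M/E$ has slopes greater than $-\gamma$, and $\Phi(M/E)$ is not surjective.

(iv) After adding identity blocks, we may assume that $\Phi$ and $\Psi$ have the same labels. By (ii), all but finitely many of the pencils $(1-\zeta)\Phi+\zeta\Psi$, $\zeta\in\mathbb C$, are regular on both sides. By (iii), $\Phi(a)$ and $\Psi(a)$ are norm limits of invertible maps. Such a limit is invertible if it has a one-sided inverse.
\end{proof}

These tools settle the purely infinite case.

\begin{proposition}\label{P:necI}
In a unital C*-algebra $\A$ of real rank zero, every solvable tuple satisfies {\rm(S)} and {\rm(K)}.
\end{proposition}

\begin{proof}
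Fix $U$ and $\ell$, and let $\e>0$ be small. Conjugate the $a_i$ and perturb them by less than $\e$, so that $\|\sum a_i\|<\e$ and $K_i=\sigma(a_i)$ is a finite set of rationals. This does not change $\ell(a)$. Choose $\gamma<\gamma'$ in $(\e,2\e)$, and $V$ and $d$, as in Proposition \ref{P:farkas} and its proof.

Regard $\ell$ as the linear form $\sum_{i,J}\ell_{iJ}\sum_{\lambda_{ij}\in J}m_{ij}$, and put $\xi=([p_v])_v\in\Z^{Q_0}\otimes K_0(\A)$. Then $\ell(a)=\ell(\xi)$. For nonzero $w\in\W$, take the matrices of Lemma \ref{L:matrix}(ii) and subtract their sum from $b_1$. This moves eigenvalues by less than $4\e$. So it yields a matrix solution $b^w$ in $U$ with $\ell(b^w)=\ell(w)$.

Let $\Phi$ be a left regular pencil whose class vanishes on $V$. By Proposition \ref{P:farkas} and Lemma \ref{L:pencil}(i), we have $-k[\Phi]=[\Phi_1]-[\Psi]$ for some $k\ge1$, some left regular $\Phi_1$ and some right regular $\Psi$. Lemma \ref{L:pencil}(iv), applied to $\Phi^{\oplus k}\oplus\Phi_1$ and $\Psi$, shows that $\Phi(a)$ is invertible. The symmetric argument applies to right regular pencils.

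Hence every test form vanishing on $V$ kills $\xi$, and $\xi\in\Lambda(d)\otimes K_0(\A)$ by Proposition \ref{P:split}(iii). If $\ell$ vanishes on the matrix solutions in $U$, then it vanishes on $\W$, and so $\ell(a)=0$. This is (K).

If $m_{ij}(d)=0$, then $m_{ij}$ vanishes on $V$, being nonnegative on $\W$. The pencil of class $-m_{ij}$ in Lemma \ref{L:pencil}(i) is then invertible at $a$. This says that $\chi_{\{\lambda_{ij}\}}(a_i)=0$, contrary to $\lambda_{ij}\in\sigma(a_i)$. Thus all $m_{ij}(d)$ are positive, and the spectra of $b^d$ are within $5\e$ of the original spectra. This is (S).
\end{proof}

\begin{proposition}\label{P:sufI}
Let $\A$ be unital, purely infinite and simple, and assume {\rm(S)} and {\rm(K)}. For each $\e>0$, some finite-dimensional unital subalgebra of $\A$ contains self-adjoint elements $c_i$ with $\sum c_i=0$ and with $c_i$ within $26\e$ of the unitary orbit of $a_i$.
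\end{proposition}

\begin{proof}
Let $U_i$ be the open $\e$-neighborhood of $\sigma(a_i)$. Let $S$ be the monoid consisting of $0$ and the rank vectors $(\ra\chi_J(b_i))_{i,J}$ of matrix solutions in $U$, and put $L=S-S$.

If $z$ is an integer vector and $kz\in S$ with $k\ge1$, then $z\in S$. Indeed, average the ordered eigenvalues of a solution with rank vector $kz$ in consecutive blocks of length $k$. Each block lies in a single interval $J$, and by (1) the averages are the eigenvalues of a matrix solution. Now if $kx=s-s'$ with $s,s'\in S$, then $k(x+s')=s+(k-1)s'\in S$, and so $x\in L$. Thus $L$ is a direct summand of the lattice of all integer vectors.

By (K), it follows that $([\chi_J(a_i)])_{i,J}\in L\otimes K_0(\A)$. Choose matrix solutions $b^1,\dots,b^r$ in $U$, of sizes $N_l$, whose rank vectors generate $L$. By (S) we may assume that $\sigma(b^1_i)$ is at Hausdorff distance less than $\e$ from $\sigma(a_i)$. There are $g_l\in K_0(\A)$ with
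$$[\chi_J(a_i)]=\sum_l\ra\chi_J(b^l_i)\,g_l,\qquad\text{and hence}\qquad[1]=\sum_lN_lg_l .$$
By (2) we can choose mutually orthogonal nonzero projections, $N_l$ of them of class $g_l$ for each $l$, and their sum is equivalent to $1$. This gives a unital embedding of $\bigoplus_l\mathbb M_{N_l}$ in $\A$ whose minimal projections have classes $g_l$. Let $c_i$ be the image of $\bigoplus_lb_i^l$. Then $\sum c_i=0$, and $\chi_J(a_i)$ and $\chi_J(c_i)$ are nonzero projections of the same class.

It remains to compare $a_i$ with $c_i$, one component $J$ at a time. Perturb both by less than $\e$ in the corresponding corners, so that they have finite spectra in $J$. Each of these spectra is $3\e$-dense in $J$. Cut $J$ into consecutive intervals of lengths between $6\e$ and $12\e$, leaving it whole if it is shorter. The resulting spectral projections $e_1,\dots,e_s$ of $a_i$ and $f_1,\dots,f_s$ of $c_i$ are all nonzero.

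Using (2), match $e_1$ with an equivalent proper subprojection of $f_1$. Match the rest of $f_1$ with a proper subprojection of $e_2$, the rest of $e_2$ with a proper subprojection of $f_2$, and so on. At the end, what remains of $e_s$ has the same class as $f_s$, and we match these two. Only equal or adjacent intervals have been matched. Replacing the spectral values by the midpoints of the intervals shows that the resulting unitary carries $a_i$ to within $2\e+12\e+12\e$ of $c_i$.
\end{proof}

From here through Proposition \ref{P:sufII}, $\A$ is as in (II). All its tracial states are faithful. Fix a rational $\e>0$ and $\gamma\in(2n\e,3n\e)$. For $\lambda\in\e\Z$ put $\omega_\lambda(s)=(1-|s-\lambda|/\e)_+$, and form the quiver of the sets
$$K_i=\{\lambda\in\e\Z:\omega_\lambda(a_i)\ne0\}.$$
Let $Y_i$ be the union of $K_i$ and all intervals of length $\e$ with both endpoints in $K_i$. Then $\sigma(a_i)\subset Y_i$.

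Round $a_i$ down to $\e\Z$ by Borel functional calculus. This gives $a_i^\flat\in\A^{**}$ with spectrum in $K_i$, and hence projections $p_v\in\A^{**}$. Call $v$ \emph{essential} if $v=0$, or if $v=(i,j)$ with $\lambda_{ij}-\lambda_{i,j-1}>\e$. For essential $v$ we have $p_v\in\A$. Define $\xi\in\Z^{Q_0}\otimes K_0(\A)$ by $\xi_v=[p_v]$ for essential $v$, and $\xi_v=0$ otherwise. For $\tau\in T(\A)$ define $u^\tau\in\R^{Q_0}$ by
$$m_{ij}(u^\tau)=\tau(\omega_{\lambda_{ij}}(a_i))>0 .$$
The map $\tau\mapsto u^\tau$ is continuous and affine, and $u^\tau_v=\tau(\xi_v)$ for essential $v$.

\begin{lemma}\label{L:trace}
Assume {\rm(H)}. For each $\tau$ there is $d^\tau\in\W$ of full support with the following properties. The vector $u^\tau$ lies in the relative interior of the real cone generated by $\W(d^\tau)$, and $\Lambda(d^\tau)$ contains the unit vector $\delta_v$ of every inessential vertex $v$.
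\end{lemma}

\begin{proof}
Let $u$ be $u^\tau$ or one of the vectors $u^\tau\pm s\delta_v$, where $v$ is inessential and $s>0$ is so small that all $m_{ij}(u)$ remain positive. Let $\nu_i$ be the probability measure with mass $m_{ij}(u)$ at $\lambda_{ij}$. It is obtained from the spectral distribution of $a_i$ by moving mass a distance at most $2\e$. So the two quantile functions differ by at most $2\e$.

By (H) there is a matrix solution of size $N$ whose eigenvalues are the $N$-averages. Replace the $k$th eigenvalue of its $i$th matrix by a value of the quantile function of $\nu_i$ on the $k$th interval. This moves all but $|K_i|$ eigenvalues by at most $2\e$, and the others by a bounded amount. The new sum is therefore a matrix of norm at most $2n\e$ plus a matrix of bounded trace norm. The dimension vectors $z_N$ of the new tuples satisfy $z_N/N\to u$.

Fix $\gamma_0\in(2n\e,\gamma)$. By Lemma \ref{L:matrix}(i), $\varphi_{\gamma_0}(z_N)$ is bounded. So the homogeneous Lipschitz extension of $\varphi_{\gamma_0}$ to real vectors vanishes at $u$. If a dimension vector $z$ is within $\rho$ of the ray $\R_+u$, then
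$$(\gamma-\gamma_0)\,\kappa(t_\gamma(z))\le\varphi_{\gamma_0}(z)\le C\rho .$$
For small $\rho$ this forces $t_\gamma(z)=0$. Together with the dual argument it gives $z\in\W$.

Let $\Pi$ be the smallest rational subspace containing $u$. By Kronecker's theorem, every tail of $\R_+u$ is dense in $\Pi/(\Pi\cap\Z^{Q_0})$. So there are lattice points $w_j\in\Pi$ and large numbers $s_j$ such that the vectors $w_j-s_ju$ have norm less than $\rho$ and are the vertices of a simplex in $\Pi$ with $0$ in its interior. Then $w_j\in\W$, and $u$ is a combination of the $w_j$ with positive coefficients.

Do this for each of the finitely many $u$, and let $d^\tau$ be the sum of all the $w_j$ obtained. Each $w_j$ lies in $\W(d^\tau)$. Their span contains the inessential $\delta_v$, so these belong to the direct summand $\Lambda(d^\tau)$. Since $u^\tau$ is the average of the vectors $u$, it is a positive multiple of $d^\tau$ plus an element of the cone generated by $\W(d^\tau)$. Finally, $d^\tau$ is relatively interior to this cone by the definition of $\W(d^\tau)$.
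\end{proof}

Consequently, a linear form of constant sign on $\W$ kills $u^\tau$ if and only if it vanishes on $\Lambda(d^\tau)$. In that case it involves only essential coordinates.

\begin{proposition}\label{P:necII}
If $a$ is solvable, then {\rm(H)} and {\rm(K$^+$)} hold.
\end{proposition}

\begin{proof}
The $N$-averages are norm continuous and unitarily invariant, so (H) follows from (1).

Let $\ell$ be nonnegative on the matrix solutions in $U$. Take $\e$ so small that the closed $2\gamma$-neighborhood of $Y_i$ lies in $U_i$. As in Proposition \ref{P:necI}, $\ell$ defines a linear form that is nonnegative on $\W$. It involves only essential coordinates, and $\ell(a)=\ell(\xi)$. By Lemma \ref{L:trace}, $\tau(\ell(a))=\ell(u^\tau)\ge0$ for all $\tau$. If this is always positive, then $\ell(a)\in K_0(\A)^+$ by strict comparison.

Suppose instead that $\ell(u^\tau)=0$ for some $\tau$. Conjugate the $a_i$ so that $\|\sum a_i\|<\e$. Then $\|\sum a_i^\flat\|<\gamma$. A test form killing $d^\tau$ involves only essential coordinates. By Lemma \ref{L:pencil}(i) and (ii) it is, up to sign, the class of a left or right regular pencil $\Phi$ with only essential labels.

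Thus $\Phi(a^\flat)$ is a matrix over $\A$. It has a one-sided inverse over $\A^{**}$, and hence over $\A$. Its source and target have the same value under the faithful trace $\tau$, so it is invertible. Therefore the test form kills $\xi$. By Proposition \ref{P:split}(iii), $\xi\in\Lambda(d^\tau)\otimes K_0(\A)$. Since $\ell$ vanishes on $\Lambda(d^\tau)$, we get $\ell(a)=0$.
\end{proof}

For the converse we need a standard consequence of Robert's classification theorem.

\begin{lemma}\label{L:exist}
Let $\B$ be a unital one-dimensional noncommutative CW complex with $K_1(\B)=0$. Let $\alpha:K_0(\B)\to K_0(\A)$ be a homomorphism with $\alpha[1]=[1]$. Let $\tau\mapsto\tau'$ be a continuous affine map from $T(\A)$ to the faithful tracial states of $\B$, such that $\tau'=\tau\circ\alpha$ on $K_0(\B)$. Then there is a unital homomorphism $\pi:\B\to\A$ with $K_0(\pi)=\alpha$ and $\tau\circ\pi=\tau'$ for all $\tau$.
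\end{lemma}

\begin{proof}
Since $\A$ has stable rank one, every $\Cun$-morphism $\Cun(\B)\to\Cun(\A)$ preserving the class of the unit is induced by a unital homomorphism \cite[Theorem 1.0.1 and Section 3.2]{Ro}. So it suffices to construct a suitable morphism $\beta$.

For $y\in\Cun(\B)$ put $\hat y(\tau)=d_{\tau'}(y)$. Using (3), set $\beta(y)=\alpha(y)$ if $y$ is the class of a projection; this is positive by strict comparison. Otherwise set $\beta(y)=\hat y$. As $\B$ has stable rank one, a sum is the class of a projection only if both terms are \cite{BPT}. So $\beta$ is additive.

If $y\le y'$ and $y$ is the class of a projection, then $y'=y+z$ for some $z$. Otherwise $\beta(y)=\hat y\le\hat y'$. In both cases $\beta(y)\le\beta(y')$.

Now let $y=[b]$ not be the class of a projection. Then $0$ is an accumulation point of $\sigma(b)$. For $x\ll y$, faithfulness gives a function $f$ vanishing near $0$ such that the continuous function $\tau\mapsto\tau'(f(b))$ lies strictly between $\hat x$ and $\hat y$. Hence $\beta(x)\ll\beta(y)$. If $y=\sup y_k$, then $\hat y=\sup\hat y_k$, so by (3) every upper bound of the $\beta(y_k)$ dominates $\beta(y)$. For classes of projections, preservation of $\ll$ and of suprema follows from compactness.
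\end{proof}

\begin{proposition}\label{P:sufII}
If {\rm(H)} and {\rm(K$^+$)} hold, then $a$ is solvable.
\end{proposition}

\begin{proof}
\emph{Step 1: decomposing the invariants.} Let $U_i$ be the open $\e/2$-neighborhood of $Y_i$. Its components correspond to those of $Y_i$. Rounding the eigenvalues of a matrix solution in $U$ to the nearest points of $K_i$ gives a dimension vector in $\W$, by Lemma \ref{L:matrix}(i).

Let $\zeta$ be a test form killing $d^\tau$. It involves only essential coordinates, so (K$^+$) applies to $-\zeta$ and gives $-\zeta(\xi)\in K_0(\A)^+$. This class has trace $-\zeta(u^\tau)=0$, so it is zero. It follows that $\zeta$ kills $u^\sigma$, and hence $d^\sigma$, for every $\sigma\in T(\A)$. By Proposition \ref{P:split}, the sets $\W_0=\W(d^\tau)$ and $\Lambda=\Lambda(d^\tau)$ do not depend on $\tau$, and $\xi\in\Lambda\otimes K_0(\A)$.

The compact set $\{u^\tau:\tau\in T(\A)\}$ lies in the relative interior of the cone generated by $\W_0$. So there are nonzero $z_1,\dots,z_L\in\W_0$ that generate $\Lambda$ and whose cone contains this set in its relative interior. For small $h_0>0$ the sets
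$$\Big\{h\in[h_0,\infty)^L:\ \sum_lh_lz_l=u^\tau\Big\}$$
are nonempty, closed and convex. As a set-valued function of $\tau$ they have convex graph, and they are lower semicontinuous, being fibers of a linear map on a polyhedron. On a Choquet simplex such a function has a continuous affine selection, by Lazar's theorem \cite{La}. We obtain
$$u^\tau=\sum_lh_l(\tau)z_l,\qquad\xi=\sum_lz_l\otimes g_l,$$
with continuous affine functions $h_l\ge h_0$ and elements $g_l\in K_0(\A)$.

\emph{Step 2: a model algebra.} Let $b^l$ be the tuple given by Lemma \ref{L:matrix}(ii) for $z_l$, and let $N_l$ be its size. Let $R$ be the group of those $\rho\in\Z^L$ for which $\sum\rho_lz_l$ vanishes at all essential vertices. It is a direct summand of $\Z^L$. Choose a basis $\rho_1,\dots,\rho_s$ of $R$, and split each $\rho_r=\rho_r^+-\rho_r^-$ into its positive and negative parts.

For $x\in\bigoplus_l\mathbb M_{N_l}$ write $\rho_r^\pm(x)=\bigoplus_lx_l^{\oplus\rho^\pm_{rl}}$. The images of the tuple $(b^l)_l$ under $\rho_r^+$ and $\rho_r^-$ have the same size $N'_r$. Their $i$th matrices have the same number of eigenvalues in each component of $Y_i$.

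We claim that these two tuples are joined by a path along which
\begin{equation}\label{e:path}
\sigma(b_i)\subset Y_i,\qquad\Big\|\sum b_i\Big\|\le2\gamma .
\end{equation}
Adjoin to each tuple the matrix $-\sum b_i$, and consider all solutions with $n+1$ terms whose ordered eigenvalue lists lie on the segment between the two resulting lists. They satisfy \eqref{e:path}. By (1) they form a compact set that maps onto the segment with connected fibers. This set is connected and semialgebraic, and therefore path connected.

Let
$$\B=\Big\{(x,y)\in\bigoplus_l\mathbb M_{N_l}\oplus\bigoplus_rC([0,1],\mathbb M_{N'_r}):\ y_r(0)=\rho_r^+(x),\ y_r(1)=\rho^-_r(x)\Big\}.$$
The tuples $b^l$ and the paths define self-adjoint $b_1,\dots,b_n\in\B$ satisfying \eqref{e:path}. The groups $K_0(\B)$ and $K_1(\B)$ are the kernel and cokernel of the map $\Z^L\to\Z^s$, $k\mapsto(\rho_r\cdot k)_r$. This map is onto because $R$ is a direct summand. So $K_1(\B)=0$.

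\emph{Step 3: mapping the model into $\A$.} Put $\alpha(k)=\sum k_lg_l$. For essential $v$, the spectral projection $p_v$ of the tuple $b$ has class $((z_l)_v)_l$, which $\alpha$ sends to $\xi_v$. In particular $\alpha[1]=[1]$. For small $\delta>0$ put
$$\tau'(x,y)=\sum_l\Big(h_l(\tau)-\delta\sum_r\rho^+_{rl}\Big)\tr x_l+\delta\sum_r\int_0^1\tr y_r(t)\,dt .$$
This is a faithful trace, with value $\sum h_l(\tau)k_l$ on $k\in K_0(\B)$. The vector $(h_l(\tau)-\tau(g_l))_l$ lies in $R\otimes\R$, since $u^\tau_v=\tau(\xi_v)$ for essential $v$. It is therefore orthogonal to $k$, and so $\tau'=\tau\circ\alpha$ on $K_0(\B)$. In particular $\tau'$ is a state.

Let $\pi$ be given by Lemma \ref{L:exist}, and put $c_i=\pi(b_i)$. Then $\|\sum c_i\|\le2\gamma$.

\emph{Step 4: comparing $a_i$ with $c_i$.} Let $\mu$ and $\mu'$ be their spectral distributions under $\tau$. Let $\nu$ have mass $m_{ij}(u^\tau)$ at $\lambda_{ij}$. The measure $\mu'$ differs from $\nu$ by $O(\delta)$ in total variation, uniformly in $\tau$. Choose $\delta$ so that this is less than $\min_{\tau,i,j}m_{ij}(u^\tau)$.

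Given $s\in\R$, pick $\lambda\in\e\Z\cap[s+\e,s+2\e]$. If $\lambda\in K_i$, then for every $\tau$
\begin{align*}
\mu\big((s+3\e,\infty)\big)&\le\nu\big((\lambda,\infty)\big)<\mu'\big([\lambda,\infty)\big)\le\mu'\big((s,\infty)\big),\\
\mu'\big((s+3\e,\infty)\big)&\le\mu'\big((\lambda,\infty)\big)<\nu\big([\lambda,\infty)\big)\le\mu\big((s,\infty)\big).
\end{align*}
Strict comparison gives
\begin{equation}\label{e:cuntz}
(a_i-s-3\e)_+\precsim(c_i-s)_+,\qquad(c_i-s-3\e)_+\precsim(a_i-s)_+ .
\end{equation}
If $\lambda\notin K_i$, then $\lambda\notin Y_i$. The projections $\chi_{(\lambda,\infty)}(a_i)$ and $\chi_{(\lambda,\infty)}(c_i)$ then lie in $\A$ and have the same $K_0$-class, by Step 3. They are equivalent because $\A$ has stable rank one, and \eqref{e:cuntz} follows again.

By (3), the unitary orbits of $a_i$ and $c_i$ are at distance at most $24\e$. So the infimum defining solvability is at most $2\gamma+24n\e<30n\e$, and $\e$ was arbitrary.
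\end{proof}

Propositions \ref{P:necI}, \ref{P:sufI}, \ref{P:necII} and \ref{P:sufII} together prove the main theorem.

\medskip
\noindent{\bf Theorem \ref{T:main}.} {\it In a unital purely infinite simple C*-algebra, a tuple of self-adjoint elements is solvable if and only if it satisfies {\rm(S)} and {\rm(K)}. In an algebra as in {\rm(II)}, it is solvable if and only if it satisfies {\rm(H)} and {\rm(K$^+$)}.}
\medskip

For sums of a fixed number of projections, the effect of $K_0$ can now be read off.

\begin{corollary}\label{C:proj}
Let $\A$ be unital, purely infinite and simple, and let $x\in\A^+$ have connected spectrum. Then $x$ is a norm limit of sums of $n$ projections if and only if
\begin{enumerate}
\item[(i)] $\sigma(x)$ is a Hausdorff limit of spectra of sums of $n$ projection matrices, and
\item[(ii)] for each open interval $J\supset\sigma(x)$, the class $[1]\in K_0(\A)$ is divisible by the greatest common divisor of the sizes of such matrix sums with spectrum in $J$.
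\end{enumerate}
\end{corollary}

\begin{proof}
Suppose $x'=\sum e_i$ is a sum of $n$ projections close to $x$. The tuple $(e_1,\dots,e_n,-x')$ is solvable. The proof of Proposition \ref{P:sufI} gives matrix solutions with nearby spectra, one of them close in the Hausdorff metric, and sizes $N_l$ with $[1]=\sum N_lg_l$. Rounding their first $n$ matrices to projections gives (i) and (ii).

Conversely, let $J$ be the $\e$-neighborhood of $\sigma(x)$. By (i) and (ii) there are matrix sums with spectra in $J$, one of them within $\e$ of $\sigma(x)$, whose sizes satisfy $[1]=\sum N_lg_l$ for some $g_l$. Embed their direct sum unitally in $\A$ and compare it with $x$ as in Proposition \ref{P:sufI}.
\end{proof}

\begin{remark}
\begin{enumerate}
\item[(i)] Part {\rm(I)} applies to all Cuntz algebras, including $\Cu_\infty$, and to the Calkin algebra. Part {\rm(II)} applies to all finite, separable, simple, unital, exact algebras that absorb the Jiang--Su algebra \cite{Rr,Ha}, and to $C^*_r(\mathbb F_k)$ for $k\ge2$ \cite{DHR,AGKP}. Neither nuclearity nor the UCT is needed.

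\item[(ii)] If all $\sigma(a_i)$ are connected, then $0$ is the only essential vertex, and every test form in Step 1 of Proposition \ref{P:sufII} is zero. So {\rm(K$^+$)} is not used. In the Jiang--Su algebra and in $C^*_r(\mathbb F_k)$, which have no nontrivial projections, condition {\rm(H)} alone is therefore necessary and sufficient.

\item[(iii)] In general the conditions on $K_0$ cannot be dropped. If three projection matrices have sum close to $\frac32$, then the sum of the first two has no eigenvalue in $\{0,1,2\}$, so the size is even. Size $2$ occurs. By Corollary \ref{C:proj}, $\frac32\cdot1$ is a limit of sums of three projections exactly when $[1]\in2K_0(\A)$. This holds in $\Cu_2$ and fails in $\Cu_3$ and $\Cu_\infty$. In case {\rm(II)}, inequivalent projections $p,q$ with the same traces give a pair $(p,-q)$ that satisfies {\rm(H)} and is not solvable.

\item[(iv)] Theorem \ref{T:main} describes the norm closure of a sum of unitary orbits. It does not decide when the infimum in the definition of solvability is attained, and it does not cover nonsimple algebras.
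\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGKP} T. Amrutam, D. Gao, S. Kunnawalkam Elayavalli and G. Patchell, \emph{Strict comparison in reduced group C*-algebras}, Invent. Math. (2025).

\bibitem{As} S. Asai, \emph{The wall-chamber structures of the real Grothendieck groups}, Adv. Math. \textbf{381} (2021).

\bibitem{BCDLT} H. Bercovici, B. Collins, K. Dykema, W. S. Li and D. Timotin, \emph{Intersections of Schubert varieties and eigenvalue inequalities in an arbitrary finite factor}, J. Funct. Anal. \textbf{258} (2010).

\bibitem{BL} H. Bercovici and W. S. Li, \emph{Eigenvalue inequalities in an embeddable factor}, Proc. Amer. Math. Soc. \textbf{134} (2006).

\bibitem{BLT} H. Bercovici, W. S. Li and D. Timotin, \emph{The Horn conjecture for sums of compact selfadjoint operators}, Amer. J. Math. \textbf{131} (2009).

\bibitem{BPT} N. P. Brown, F. Perera and A. S. Toms, \emph{The Cuntz semigroup, the Elliott conjecture, and dimension functions on C*-algebras}, J. Reine Angew. Math. \textbf{621} (2008).

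\bibitem{CE} A. Ciuperca and G. A. Elliott, \emph{A remark on invariants for C*-algebras of stable rank one}, Int. Math. Res. Not. (2008).

\bibitem{CG} W. Crawley-Boevey and C. Geiss, \emph{Horn's problem and semi-stability for quiver representations}, in: Representations of Algebra, Vol. I, Beijing Normal Univ. Press, 2002.

\bibitem{Cu} J. Cuntz, \emph{K-theory for certain C*-algebras}, Ann. of Math. \textbf{113} (1981).

\bibitem{DW} H. Derksen and J. Weyman, \emph{Semi-invariants of quivers and saturation for Littlewood--Richardson coefficients}, J. Amer. Math. Soc. \textbf{13} (2000).

\bibitem{DHR} K. Dykema, U. Haagerup and M. R{\o}rdam, \emph{The stable rank of some free product C*-algebras}, Duke Math. J. \textbf{90} (1997).

\bibitem{Fi} P. A. Fillmore, \emph{On sums of projections}, J. Funct. Anal. \textbf{4} (1969).

\bibitem{Fu} W. Fulton, \emph{Eigenvalues, invariant factors, highest weights, and Schubert calculus}, Bull. Amer. Math. Soc. \textbf{37} (2000).

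\bibitem{Ha} U. Haagerup, \emph{Quasitraces on exact C*-algebras are traces}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{36} (2014).

\bibitem{Ho} A. Horn, \emph{Eigenvalues of sums of Hermitian matrices}, Pacific J. Math. \textbf{12} (1962).

\bibitem{KNZ} V. Kaftal, P. W. Ng and S. Zhang, \emph{Finite sums of projections in purely infinite simple C*-algebras with torsion $K_0$}, arXiv preprint, January 2012.

\bibitem{Ki} A. D. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford \textbf{45} (1994).

\bibitem{Kw} F. Kirwan, \emph{Convexity properties of the moment mapping, III}, Invent. Math. \textbf{77} (1984).

\bibitem{Kl} A. A. Klyachko, \emph{Stable bundles, representation theory and Hermitian operators}, Selecta Math. \textbf{4} (1998).

\bibitem{KT} A. Knutson and T. Tao, \emph{The honeycomb model of $GL_n(\mathbb C)$ tensor products I}, J. Amer. Math. Soc. \textbf{12} (1999).

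\bibitem{KPS} S. Kruglyak, S. Popovych and Yu. Samo\u{\i}lenko, \emph{The spectral problem and $*$-representations of algebras associated with Dynkin graphs}, J. Algebra Appl. \textbf{4} (2005).

\bibitem{KRS} S. Kruglyak, V. Rabanovich and Yu. Samo\u{\i}lenko, \emph{On sums of projections}, Funct. Anal. Appl. \textbf{36} (2002).

\bibitem{La} A. J. Lazar, \emph{Spaces of affine continuous functions on simplexes}, Trans. Amer. Math. Soc. \textbf{134} (1968).

\bibitem{NRS} P. W. Ng, L. Robert and P. Skoufranis, \emph{Majorization in C*-algebras}, Trans. Amer. Math. Soc. \textbf{370} (2018).

\bibitem{Re} M. Reineke, \emph{The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli}, Invent. Math. \textbf{152} (2003).

\bibitem{Ro} L. Robert, \emph{Classification of inductive limits of 1-dimensional NCCW complexes}, Adv. Math. \textbf{231} (2012).

\bibitem{RS} L. Robert and L. Santiago, \emph{Classification of C*-homomorphisms from $C_0(0,1]$ to a C*-algebra}, J. Funct. Anal. \textbf{258} (2010).

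\bibitem{Rr} M. R{\o}rdam, \emph{The stable and the real rank of $\mathcal Z$-absorbing C*-algebras}, Internat. J. Math. \textbf{15} (2004).

\bibitem{Sc} A. Schofield, \emph{Semi-invariants of quivers}, J. London Math. Soc. \textbf{43} (1991).

\bibitem{Th} H. Thiel, \emph{Ranks of operators in simple C*-algebras with stable rank one}, Comm. Math. Phys. \textbf{377} (2020).

\bibitem{Zh} S. Zhang, \emph{A property of purely infinite simple C*-algebras}, Proc. Amer. Math. Soc. \textbf{109} (1990).

\end{thebibliography}

\end{document}
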